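\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{defi*}{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Non-observability under almost complete geometric control]{Failure of wave observability under almost complete geometric control}
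\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Niu and Xiang found, on every smooth bounded planar domain, a spacetime set that satisfies the measurable geometric control condition but does not observe waves. We obtain the optimal control constant, in every dimension $d\ge2$. On any smooth bounded domain and for any sufficiently short time $T$, observability can fail on an open set in which every billiard ray spends time at least $T-\varepsilon$. If the boundary is positively curved, this holds for all $T$ with a single set. We also construct smooth convex domains in which the set is independent of time, and we reach every constant below $T/4$ on every compact Riemannian manifold.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Observability and geometric control}

Let $\overline\Omega$ be a smooth compact connected Riemannian manifold of dimension $d\ge2$, with interior $\Omega$ and possibly empty boundary. The main example is a smooth bounded domain in $\R^d$. Consider
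\begin{equation}\label{eq:wave}
\partial_t^2u-\Delta u=0\ \text{ in }\R\times\Omega,\qquad u=0\ \text{ on }\R\times\partial\Omega,
\end{equation}
with finite energy $E[u]:=\frac12\int_\Omega(|\nabla u|^2+|\partial_tu|^2)$. Put $Q_T:=(0,T)\times\Omega$. Observability holds on a Borel set $G\subset Q_T$ if, for some constant $C$, all solutions satisfy
\begin{equation}\label{eq:obs}
E[u]\le C\int_G|\partial_tu|^2 .
\end{equation}
Both sides split over real and imaginary parts, so we allow complex solutions.

A \emph{ray} is the projection to $\overline\Omega$ of a unit-speed generalized bicharacteristic \cite{MS}, \cite[Section~24.3]{Hor}. We use three properties. Rays are $1$-Lipschitz. They are geodesics in $\Omega$ and reflect specularly when they hit $\partial\Omega$ transversally. In boundary normal coordinates, their tangential positions and momenta obey Hamilton's equations, also through boundary contacts. A ray is \emph{regular} on a bounded interval if it has finitely many boundary contacts there, all transversal. Almost every initial state gives a regular ray.

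\begin{defi*}
A Borel set $G\subset Q_T$ satisfies $(\mathrm{GCC}_\eta)$ if every ray $\gamma$ satisfies
\[
\big|\{t\in(0,T):(t,\gamma(t))\in G\ \text{ or }\ \gamma(t)\in\partial\Omega\}\big|\ge\eta .
\]
\end{defi*}

In that case every regular ray spends time at least $\eta$ in $G$ itself. Hence the essential spacetime measurable GCC of \cite{AOSI,AOSII} holds with the same constant.

For continuous observation weights, geometric control implies observability, by Bardos--Lebeau--Rauch \cite{BLR}; see \cite{LRLTT} for moving regions. For measurable spacetime sets the implication is false. Niu--Wang--Xiang \cite{NWX} gave an example on the circle with $\eta=T/2$, and Huang--Xiang \cite{HX} treated the interval. Xiang \cite{AOSI} gave an example on the disc. Niu--Xiang \cite{AOSII} then treated every smooth bounded planar domain and every $T>0$, with a small unspecified $\eta$. All these sets move in time, and all rely on the cancellation of two travelling profiles. The counterexample of Liao--L\"u--Zhang \cite{LLZ} is of another kind and uses a time-dependent potential.

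For time-independent $L^\infty$ dampings on closed manifolds, Burq--G\'erard \cite{BG} conjectured that an averaged form of GCC is sufficient for uniform stabilization. On the two-torus, they proved this for polygonal dampings, and Jaye--Sethi \cite{JS} proved it for dampings in $H^{1/2}$.

One may therefore hope to recover \eqref{eq:obs} by taking $\eta$ close to $T$, or by taking $G$ independent of time. We show that neither assumption suffices, even when both are made.

\subsection{The main results}

Let $T_*\in[0,\infty]$ be the supremum of the lengths of geodesic segments $c$ of $\partial\Omega$ along which $\mathrm{II}(\dot c,\dot c)>0$. Here $\mathrm{II}$ is the second fundamental form, positive for a ball. For a bounded domain in $\R^d$ we have $T_*>0$, since $\mathrm{II}$ is positive definite at a boundary point farthest from the origin. If $\mathrm{II}$ is positive definite on one boundary component, then $T_*=\infty$.

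\begin{maintheorem}
Let $\Omega\subset\R^d$, $d\ge2$, be a smooth bounded domain, or more generally let $\overline\Omega$ be a manifold as above with $T_*>0$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item For every $T>0$ and every $0<\eta<\min\{T,T_*\}$, there is an open set $G\subset Q_T$ which satisfies $(\mathrm{GCC}_\eta)$ and on which \eqref{eq:obs} fails.
\item Suppose $T_*=\infty$ and let $\varepsilon>0$. There is a relatively closed set $H\subset\R\times\Omega$ in which every ray spends total time at most $\varepsilon$, and such that \eqref{eq:obs} fails on $Q_T\setminus H$ for every $T>0$.
\end{enumerate}
\end{maintheorem}

Part (i) contains the main theorem of \cite{AOSII}. Its range of $\eta$ is optimal for $T\le T_*$: if $\eta=T$, then $G$ has full measure by Liouville's theorem, and \eqref{eq:obs} holds. The next result removes the dependence on time.

\begin{theorem}\label{thm:static}
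For every $d\ge2$ and $\varepsilon>0$, there are a smooth bounded convex domain $\Omega\subset\R^d$ and an open set $\omega\subset\Omega$ with the following properties. During any time interval of length one, every ray spends time at most $\varepsilon$ in $\Omega\setminus\omega$. For every $T>0$, \eqref{eq:obs} fails on $(0,T)\times\omega$.
\end{theorem}

The last result needs no geometric hypothesis, and its constant is optimal up to a factor $4$ for all times.

\begin{theorem}\label{thm:general}
Let $\overline\Omega$ be any manifold as above, with or without boundary. For every $T>0$ and $0<\eta<T/4$, there is a Borel set $G\subset Q_T$ which satisfies $(\mathrm{GCC}_\eta)$ and on which \eqref{eq:obs} fails.
\end{theorem}

\begin{remark}
The open sets above do not contradict \cite{BLR,LRLTT}: they lie in the interior, and their complements accumulate on a gliding ray. We do not decide whether $\eta$ can approach $T$ when $T>T_*$. The domain in Theorem~\ref{thm:static} is specially built, and we do not know whether that theorem holds on the disc. The conjecture of \cite{BG}, which concerns closed manifolds, is not affected.
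\end{remark}

\subsection{The glancing construction}

The proof of the Main Theorem uses concentration in place of cancellation. It has three parts.

\smallskip\noindent{\it 1. A thin front.} We add $N$ whispering-gallery modes with consecutive indices near $n$ and a common depth of order $\sigma^2$. For large $N$, their sum concentrates near a periodic train of wave fronts.

\smallskip\noindent{\it 2. A front that no ray can follow.} In geometric optics, a ray whose depth equals that of the modes stays on the front. Rays of larger depth and rays of smaller depth drift across the periodic pattern, both \emph{in the same direction}. The second term in the expansion of the Airy zeros changes the speed of the true front, and its sign increases this drift. Over unit time the extra drift is of order $n^{-2}\sigma^{-1}$, while the front spreads by $O(n^{-3}\sigma^{-1})$. In the window
\[
n^{-3}\ll\sigma\ll n^{-2}
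\]
the front remains thin, and every ray spends little time near it.

\smallskip\noindent{\it 3. One observation set.} The hidden times can be made summable over a sequence of such waves. We then remove all the fronts from $Q_T$.

\subsection{Relation with earlier constructions}

Whispering-gallery modes and Gaussian beams are classical \cite{BB,Ralston}, and the correction to the Airy phase also appears in the parametrix of Ivanovici--Lebeau--Planchon \cite{ILP}. From \cite{AOSII} we take the use of moving packets of Airy modes with a common turning depth, and from \cite{AOSI,AOSII} the removal of one hidden set per scale. The scales in \cite{AOSII} correspond to $\sigma\gg n^{-1}$, where the correction is negligible.

Theorem~\ref{thm:static} uses resonant transfer between two levels. This is the Rabi oscillation, a standard tool in quantum control \cite{Cham}; we combine it with classical averaging away from resonances. Theorem~\ref{thm:general} adapts the square-wave cancellation of \cite{NWX} to two nearly parallel beams.

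\medskip\noindent\emph{Organization of the paper.} Section~\ref{sec:prelim} collects common tools. Section~\ref{sec:waves} constructs the concentrated waves, and Section~\ref{sec:gcc} estimates the rays and proves the Main Theorem. Sections~\ref{sec:static} and~\ref{sec:general} prove Theorems~\ref{thm:static} and~\ref{thm:general}. We write $A\sim B$ if $A/B$ lies between two positive constants.

\section{Airy modes and steep rays}\label{sec:prelim}

\subsection{Airy modes}

Let $\cA:=-\partial_Y^2+Y$ on $(0,\infty)$, with Dirichlet condition. Its eigenvalues $z_m$ are the zeros of $\Ai(-z)$, and its normalized eigenfunctions are $e_m(Y):=\Ai(Y-z_m)/|\Ai'(-z_m)|$. By \cite[Section~9.9]{DLMF},
\begin{equation}\label{eq:zeros}
z_m=\mu_m^{2/3}\Big(1+\frac5{48}\mu_m^{-2}+O(\mu_m^{-4})\Big),\qquad \mu_m:=\frac{3\pi}2\Big(m-\frac14\Big),
\end{equation}
and $|\Ai'(-z_m)|=\pi^{-1/2}z_m^{1/4}(1+o(1))$. The asymptotics of $\Ai$ and $\Ai'$ \cite[Section~9.7]{DLMF} give
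\begin{gather}
\|Y^a\partial_Y^je_m\|_{L^2}\le C_{a,j}\,z_m^{a+j/2},\label{eq:weights}\\
\mu_m^{1/3}e_m(\mu_m^{2/3}Y)=\mathbf 1_{Y<1}\,(1-Y)^{-1/4}\sin\Big(\frac23\mu_m(1-Y)^{3/2}+\frac\pi4\Big)+o(1)\quad\text{in }L^2(0,\infty).\label{eq:osc}
\end{gather}
Indeed, \eqref{eq:osc} holds locally uniformly on $[0,1)$, and the leading term carries all the mass in the limit.

For $\lambda>0$ and a smooth function $b(s)>0$, put
\[
\cU\Psi(s,y):=b^{-1/2}e^{i\lambda b'y^2/(2b)}\,\Psi(s,y/b).
\]
Direct differentiation gives, for any function $\kappa(s)$,
\begin{equation}\label{eq:lens}
(2i\lambda\partial_s+\partial_y^2-2\lambda^2\kappa y)\,\cU\Psi
=2\lambda\,\cU\Big(i\partial_s-\frac{\cA+(2\lambda^2b^3\kappa-1)Y}{2\lambda b^2}-\frac{\lambda bb''}2Y^2\Big)\Psi .
\end{equation}

We pass to exact waves by the energy inequality. If $v$ is smooth and vanishes on $\partial\Omega$, and $u$ solves \eqref{eq:wave} with the same initial data, then
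\begin{equation}\label{eq:energy}
\sup_{0\le t\le T}\|\partial_t(u-v)\|_{L^2}\le\|(\partial_t^2-\Delta)v\|_{L^1(0,T;L^2)}.
\end{equation}

\subsection{Steep rays}

Throughout, $y$ denotes the distance to $\partial\Omega$.

\begin{lemma}\label{lem:steep}
For small $h>0$ and $0<v\le1$, every ray satisfies
\[
\big|\{t\in[0,T]:0<y\le h,\ |\dot y|\ge v\}\big|\le C_T\,h/v^2 .
\]
\end{lemma}

\begin{proof}
In a collar $\{y<y_0\}$, geodesics satisfy $|\ddot y|\le C_0$. We may take $C_0\ge2/y_0$ and $h\le y_0/2$. Divide $[0,T]$ into at most $1+2C_0T/v$ intervals of length at most $v/(2C_0)$. Suppose $0<y\le h$ and $\dot y\ge v$ at some time. Then $\dot y\ge v/2$ for the rest of that interval, so $y>h$ after a delay $2h/v$. Such times therefore have measure at most $2h/v$ in each interval. Reversing time treats $\dot y\le-v$.
\end{proof}

\section{Concentrated waves near a gliding ray}\label{sec:waves}

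\subsection{Geometric preliminaries}

Fix $0<T<T_*$ and a unit-speed boundary geodesic $c$, defined near $[0,T]$, with $\kappa(s):=\mathrm{II}(\dot c(s),\dot c(s))>0$. Let $(s,x)\in\R\times\R^{d-2}$ be Fermi coordinates on $\partial\Omega$ along $c$, and let $(s,x,y)$ be the associated boundary normal coordinates. At time $t$ we use them only near $(t,0,0)$, so self-intersections of $c$ cause no ambiguity. When $d=2$, the variable $x$ is absent.

With dual variables $(\xi_s,\xi,q)$, the dual metric is $q^2+g^{ab}\xi_a\xi_b$, where $a,b$ run over the tangential indices. For a real symmetric matrix $V(s)$,
\begin{equation}\label{eq:metric}
\begin{gathered}
g^{ss}=1+2\kappa(s)y+x\cdot V(s)x+O(y^2+y|x|+|x|^3),\\
g^{sj}=O(y+|x|^2),\qquad g^{jk}=\delta^{jk}+O(y+|x|^2).
\end{gathered}
\end{equation}
In particular, $\Delta s=O(y+|x|)$.

Let $J''+VJ=0$ with $J(0)=\mathrm{Id}$ and $J'(0)=i\,\mathrm{Id}$. Then $J$ is invertible, and $J'J^{-1}$ is symmetric with positive definite imaginary part \cite{Ralston}. The Gaussian
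\[
\Gamma(s,X):=\pi^{-(d-2)/4}(\det J)^{-1/2}e^{iX\cdot J'J^{-1}X/2}
\]
has norm one in $L^2_X$ and solves $(2i\partial_s+\Delta_X-X\cdot VX)\Gamma=0$.

\subsection{Scales, phases, and the hidden set}

For a large integer $n$, put
\begin{equation}\label{eq:scales}
\sigma:=n^{-5/2},\qquad\lambda_m:=\mu_m\sigma^{-3},\qquad w:=\lambda_n^{-1/2}\sim n^{-17/4},\qquad\beta:=\frac5{48}\mu_n^{-2}.
\end{equation}
Thus $\sigma^2\ll w\ll\sigma\ll\beta$. Define
\[
\ell(s):=(2\kappa(s))^{-1/3},\qquad\tau(s):=\int_0^s\frac{\dd s'}{2\sigma\ell(s')^2},\qquad X:=\frac xw,\qquad Y:=\frac y{\sigma^2\ell(s)},
\]
and the phases
\begin{equation}\label{eq:phases}
\Theta:=\sigma^{-3}(s-t)-(1-\beta)\tau(s),\qquad\phi^\pm:=\Theta\pm\tfrac23(1-Y)^{3/2}.
\end{equation}
For $L>2$ and $0<\delta<1/8$, let $H=H(n,L,\delta)$ be the compact subset of $[0,T]\times\Omega$ defined by
\begin{equation}\label{eq:hidden}
|s-t|\le\sigma,\qquad|X|\le L,\qquad L^{-1}\le Y\le1-L^{-1},\qquad\min_\pm\dist\big(\phi^\pm,\tfrac43\Z\big)\le\delta .
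\end{equation}

\begin{prop}\label{prop:wave}
For every $\varepsilon>0$ there is $L$ with the following property. For every $\delta$ and all sufficiently large $n$, some solution of \eqref{eq:wave} satisfies
\[
E[u]=1,\qquad\int_{Q_T\setminus H}|\partial_tu|^2\le\varepsilon .
\]
\end{prop}

\begin{proof}
Fix an integer $N$. All limits are taken as $n\to\infty$ with $N$ fixed, and $m$ ranges over $n\le m<n+N$.

\smallskip\noindent\emph{Step 1. The approximate wave.} Take a real $\chi\in C_c^\infty((-1,1))$ with $\|\chi\|_{L^2}=1$. Put $b_m:=\lambda_m^{-2/3}\ell$ and
\begin{align*}
F_m(r)&:=\sigma^{-1/2}\chi(r/\sigma)e^{i\lambda_mr},\\
\psi_m&:=\lambda_m^{(d-2)/4}\Gamma(s,\lambda_m^{1/2}x)\;b_m^{-1/2}e^{i\lambda_m\ell'y^2/(2\ell)}\,e^{-iz_m\mu_m^{1/3}\tau(s)}\,e_m(y/b_m),\\
v&:=iN^{-1/2}\sum_m\lambda_m^{-1}F_m(s-t)\psi_m .
\end{align*}
We multiply $v$ by a fixed cutoff in $(x,y)$, equal to one near the origin. This creates errors $O(n^{-\infty})$, by \eqref{eq:weights}. The Dirichlet condition holds exactly.

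Drop the index $m$ for the moment. Since $2\lambda^2b^3\kappa=1$ and $(2\lambda b^2)^{-1}=\mu^{1/3}\tau'$, formula \eqref{eq:lens} gives
\begin{equation}\label{eq:parax}
\big(2i\lambda\partial_s+\partial_y^2+\Delta_x-\lambda^2(2\kappa y+x\cdot Vx)\big)\psi=-\lambda^2(\ell''/\ell)y^2\psi .
\end{equation}
On the other hand,
\[
(\Delta-\partial_t^2)\big(F(s-t)\psi\big)=F''(g^{ss}-1)\psi+F'\big(2g^{sa}\partial_a\psi+\psi\Delta s\big)+F\Delta\psi .
\]
In $L^2(\R)$ we have $F'=i\lambda F+O(\sigma^{-1})$ and $F''=-\lambda^2F+O(\lambda\sigma^{-1})$. By \eqref{eq:weights}, each factor applied to $\psi$ has the following cost in $L^2_{x,y}$, uniformly in $s$:
\[
\begin{array}{c|ccccc}
\text{factor}&y&x&\partial_y&\partial_x&\partial_s\\\hline
\text{cost}&\sigma^2&\lambda^{-1/2}&\lambda\sigma&\lambda^{1/2}&\lambda\sigma^2
\end{array}
\]
Inserting \eqref{eq:metric} and \eqref{eq:parax}, we obtain
\[
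\sup_{0\le t\le T}\|(\partial_t^2-\Delta)v\|_{L^2}\le C_N\big(\lambda_n\sigma^4+\lambda_n^{1/2}\sigma^2+\lambda_n^{-1/2}+\sigma\big)=O(n^{-3/4}).
\]
By \eqref{eq:energy}, the exact wave $u$ with the data of $v$ satisfies $\partial_tu=N^{-1/2}\sum_mF_m\psi_m+o(1)$ in $L^2(\Omega)$, uniformly on $[0,T]$.

\smallskip\noindent\emph{Step 2. The phases are affine in $m$.} By \eqref{eq:zeros},
\[
z_m\mu_m^{1/3}=\mu_m+\frac5{48\mu_m}+O(n^{-3})=z_n\mu_n^{1/3}+(1-\beta)(\mu_m-\mu_n)+O(n^{-3}).
\]
Since $\tau=O(\sigma^{-1})$, it follows that
\[
\lambda_m(s-t)-z_m\mu_m^{1/3}\tau=\lambda_n(s-t)-z_n\mu_n^{1/3}\tau+\tfrac{3\pi}2(m-n)\Theta+O(n^{-1/2}).
\]
Moreover, $\lambda_m/\lambda_n\to1$ and $\lambda_my^2=O(n\sigma Y^2)$. We pass to the variables $(s,X,Y)$, include the square root of the Jacobian, and apply \eqref{eq:osc}. Up to a unimodular factor independent of $m$ and an error $o(1)$ in $L^2$, the function $F_m\psi_m$ becomes
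\[
a\;e^{\frac{3\pi i}2(m-n)\Theta}\sin\Big(\frac23\mu_m(1-Y)^{3/2}+\frac\pi4\Big),\qquad
a:=\sigma^{-1/2}\chi\Big(\frac{s-t}\sigma\Big)\Gamma(s,X)\frac{\mathbf 1_{Y<1}}{(1-Y)^{1/4}} .
\]
These functions have norm $1+o(1)$. They are asymptotically orthogonal: integrate first in $X$, and then by parts in $s$, using $\partial_s\Theta\sim\sigma^{-3}$. Hence $\|\partial_tu(0)\|_{L^2}\to1$, and $E[u]\ge1/4$ for large $n$.

\smallskip\noindent\emph{Step 3. Concentration.} Write the sine as two exponentials and sum over $m$. The leading part of $\partial_tu$ is bounded by
\[
|a|\big(|D_N(\phi^+)|+|D_N(\phi^-)|\big),\qquad D_N(\phi):=N^{-1/2}\sum_{j=0}^{N-1}e^{3\pi ij\phi/2}.
\]
If $\dist(\phi,\frac43\Z)>\delta$, then $|D_N(\phi)|\le CN^{-1/2}\delta^{-1}$. To treat the region where $|X|>L$ or $Y\notin[L^{-1},1-L^{-1}]$, note that $|D_N|^2$ has mean one and that $|\Gamma|\le Ce^{-c|X|^2}$. Averaging in $s$ as in Step~2 bounds the mass of this region by $CL^{-1/2}+o(1)$. Thus
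\[
\limsup_{n\to\infty}\int_{Q_T\setminus H}|\partial_tu|^2\le C\big(L^{-1/2}+N^{-1}\delta^{-2}\big),
\]
with $C$ independent of $L,N,\delta$. Choose $L$ in terms of $\varepsilon$, choose $N$ in terms of $\varepsilon$ and $\delta$, and normalize $u$.
\end{proof}

\section{GCC realization}\label{sec:gcc}

For a Borel set $H\subset\R\times\Omega$, let $\fm(H)$ be the supremum, over all rays, of the time spent in $H$. This quantity is countably subadditive.

\subsection{The one-scale estimate}

\begin{prop}\label{prop:ray}
For every $\varepsilon>0$ and $L>2$, there is $\delta>0$ such that $\fm(H(n,L,\delta))\le2\varepsilon$ for all sufficiently large $n$.
\end{prop}

\begin{proof}
Constants may depend on $\varepsilon$ and $L$, but not on $\delta$, $n$ or the ray. Along a ray, $q=\dot y$. By Lemma~\ref{lem:steep}, we can fix $R$ such that each ray spends time at most $\varepsilon$ in $H$ with $|q|\ge R\sigma$. Let $S$ be the set of times at which the ray is in $H$ with $|q|<R\sigma$. We may assume $|S|>\varepsilon$.

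\smallskip\noindent\emph{Step 1. The ray accompanies the packet.} We claim that the ray is regular on $[0,T]$ and satisfies there
\begin{equation}\label{eq:apriori}
q^2+y\sim\sigma^2,\qquad|x|+|\xi|\le Cw,\qquad|s-t|\le C\sigma .
\end{equation}
Let $\mathcal W$ be the region where $|s-t|$, $|x|$, $y$, $|\xi_s-1|$ and $|\xi|$ are less than a small geometric constant. In $\mathcal W$ we have $k:=\frac12\partial_yg^{ab}\xi_a\xi_b\sim1$, and $k$ is Lipschitz along the ray. Between reflections, $\dot q=-k$. The quantity $e:=q^2+2ky$ is continuous at reflections and satisfies $|\dot e|=2|\dot k|y\le Ce$. At a time in $S$ at which the ray is in $\mathcal W$, we have $e\sim\sigma^2$. This persists in both time directions while the ray stays in $\mathcal W$. In particular, its reflections are transversal and separated by times $\sim\sigma$. By \eqref{eq:metric} and $y\le w$, we also have
\begin{equation}\label{eq:transverse}
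|\dot x-\xi|+|\dot\xi|\le C_0(|x|+w),
\end{equation}
where $C_0$ depends only on the geometry.

Divide $[0,T]$ into equal intervals of a small geometric length $l$. One of them contains $t_1,t_2\in S$ with $t_2-t_1\ge\varepsilon l/T$. On $[t_1,t_2]$, the velocity $(\dot s,\dot x)$ is Lipschitz and has mean $(1,0)+O(\sigma)$. So the ray lies in $\mathcal W$ on this interval. Let $A$ and $B$ be the maxima of $|x|$ and $|\xi|$ there. Since $|x(t_i)|\le Lw$, \eqref{eq:transverse} gives
\[
A\le Lw+l(B+C_0A+C_0w),\qquad B\le\frac{2Lw}{t_2-t_1}+2C_0(A+w).
\]
For small $l$, these imply $A+B\le Cw$. Gronwall's inequality extends this bound as long as the ray stays in $\mathcal W$. The unit-speed condition then gives $\xi_s=1+O(\sigma^2)$ and $\dot s=1+O(\sigma^2)$. Hence the ray cannot leave $\mathcal W$ during $[0,T]$, and \eqref{eq:apriori} follows.

\smallskip\noindent\emph{Step 2. The rescaled motion.} By \eqref{eq:metric}, \eqref{eq:apriori} and $\sigma^2\le w$,
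\[
1=q^2+(1+2\kappa y)\xi_s^2+O(w^2),\qquad\dot s=(1+2\kappa y)\xi_s+O(w^2).
\]
Therefore $\dot s=1+\kappa y-q^2/2+O(w^2)$. Also $\dot q=-\kappa+O(w)$. Use $\tau=\tau(s(t))$ as time, so that $\dot\tau\sim\sigma^{-1}$, and put
\[
P:=(\ell q-\ell'y)/\sigma,\qquad\cE:=P^2+Y\sim1 .
\]
A reflection changes $P=-\sqrt\cE$ into $P=\sqrt\cE$. Between reflections, $2\kappa\ell^3=1$ and $w^2\le\sigma^3$ give
\begin{equation}\label{eq:model}
\frac{dY}{d\tau}=2P+O(\sigma^2),\qquad\frac{dP}{d\tau}=-1+O(w),\qquad\frac{d\Theta}{d\tau}=Y-P^2-1+\beta+O(\sigma).
\end{equation}
Thus $d\cE/d\tau=O(w)$. Writing $\cE_0$ for the initial value, we have on $[0,T]$
\begin{equation}\label{eq:E}
\cE=\cE_0+O(w/\sigma)=\cE_0+O(n^{-7/4}).
\end{equation}

\smallskip\noindent\emph{Step 3. The drift is positive.} Define
\[
\Xi:=\Theta-\tfrac23P^3+\tfrac23\big(\cE-\cE^{-1/2}\big)P .
\]
At a reflection, $\Xi$ jumps by $-\frac43\cE^{3/2}+\frac43(\cE^{3/2}-1)=-\frac43$. Hence $\Xi$ is continuous modulo $\frac43\Z$. By \eqref{eq:model},
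\begin{equation}\label{eq:drift}
\frac{d\Xi}{d\tau}=\Big(\frac{\cE+2\cE^{-1/2}}3-1\Big)+\beta+O(\sigma).
\end{equation}
The bracket is a strictly convex function of $\cE$ with a double zero at $1$, so it is comparable to $(\cE-1)^2$. The term $\beta\sim n^{-2}$ is positive and dominates $\sigma$. With \eqref{eq:E}, this gives
\[
\dot\Xi\sim\nu,\qquad\text{where }\nu:=\sigma^{-1}\big((\cE_0-1)^2+n^{-2}\big)\ge n^{1/2}.
\]
So $\Xi$ makes $O(\nu)$ turns of $\R/\frac43\Z$ at speed comparable to $\nu$. Consequently
\begin{equation}\label{eq:equi}
\big|\{t\in[0,T]:\dist(\Xi,\tfrac43\Z)\le r\}\big|\le Cr\qquad\text{for every }r>0 .
\end{equation}

\smallskip\noindent\emph{Step 4. Time near the fronts.} Fix a sign, and consider the times at which the ray is in $H$ with $\dist(\phi^\pm,\frac43\Z)\le\delta$. Put $Z_\pm:=P\pm\sqrt{1-Y}$.

Suppose first that $|Z_\pm|\le\delta^{1/4}$. Then $\cE-1=Z_+Z_-=O(\delta^{1/4})$ and $-P^3=\pm(1-Y)^{3/2}+O(\delta^{1/4})$. Hence $\Xi=\phi^\pm+O(\delta^{1/4})$. By \eqref{eq:equi}, these times have measure at most $C\delta^{1/4}$.

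For the remaining times, divide the range of $\tau$ into intervals of length $c\delta^{1/4}$, with $c$ small. On an interval containing such a time, we have $1/(2L)\le Y\le1-1/(2L)$ and $|Z_\pm|\ge\delta^{1/4}/2$. For large $n$, \eqref{eq:model} gives there
\[
-C\le\frac{d\phi^\pm}{d\tau}=-Z_\pm^2+\beta+O(\sigma)\le-\delta^{1/2}/5 .
\]
Thus $\dist(\phi^\pm,\frac43\Z)\le\delta$ on a part of length $O(\delta^{1/2})$. This is a proportion $O(\delta^{1/4})$ of the interval.

Altogether, the ray spends time at most $C\delta^{1/4}$ in $H$. We choose $\delta$ so that this is at most $\varepsilon$.
\end{proof}

\subsection{The fixed observation region}

\begin{proof}[Proof of the Main Theorem]
Let $T_k<T_*$ and $\varepsilon_k>0$. Apply Propositions~\ref{prop:wave} and~\ref{prop:ray}, choosing first $L$, then $\delta$, then $n$. We obtain a compact set $H_k\subset[0,T_k]\times\{0<y\le1/k\}$ and a solution $u_k$ with
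\[
\fm(H_k)\le\varepsilon_k,\qquad E[u_k]=1,\qquad\int_{Q_{T_k}\setminus H_k}|\partial_tu_k|^2\le\varepsilon_k .
\]
The union $H:=\bigcup_{k\ge1}H_k$ is locally finite in $\R\times\Omega$, hence relatively closed, and $\fm(H)\le\sum_k\varepsilon_k$.

For (i), fix $T'$ with $\eta<T'<\min\{T,T_*\}$. Take $T_k=T'$, $\varepsilon_k=2^{-k}(T'-\eta)$ and $G:=Q_{T'}\setminus H$. Then $G$ satisfies $(\mathrm{GCC}_\eta)$, and the sequence $u_k$ violates \eqref{eq:obs}. For (ii), take $T_k=k$ and $\varepsilon_k=2^{-k}\varepsilon$, and use the solutions $u_k$ with $k\ge T$.
\end{proof}

\section{Time-independent observation}\label{sec:static}

\setcounter{subsection}{-1}
\subsection{Sketch of the proof}

We first take $d=2$. Near a point where the boundary is flat, we add small ripples to the curvature. They are tuned to move a whispering-gallery mode from one Airy level to the next, and they leave the rescaled depth of every ray in the same layer almost unchanged. The mode then travels along $N$ successive arcs at $N$ widely separated depths, and a ray can share its depth on only one of them. Repeating this on shrinking flat pieces gives a sequence of quasimodes on one smooth domain. In this section $\sigma,Y,P,\cE$ are defined anew, with the same roles as before.

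\subsection{One modification of the curvature}

Call a smooth $\pi$-periodic function $\kappa\ge0$ of mean one a \emph{curvature}. Its tangent angle increases by $\pi$ over a period, so it defines a closed convex curve of length $2\pi$. By Blaschke's rolling theorem, the collar depth and the constant in Lemma~\ref{lem:steep} depend only on $\max\kappa$.

Fix $N\ge2$ and put $Z:=\frac\pi N\Z$. A curvature $K$ is \emph{admissible} if its zero set is $\{\dist(s,Z)\le a\}$ for some $0<a<\pi/(4N)$, and
\begin{equation}\label{eq:adm}
|K^{(j)}|\le C_{j,\theta}K^{1-\theta}\qquad\text{for all }j\ge1,\ 0<\theta<1 .
\end{equation}
Fix a smooth nondecreasing function $\zeta$ which vanishes on $[0,1]$, equals $e^{-1/(r-1)}$ for $r$ slightly above $1$, and equals $1$ on $[2,\infty)$. A multiple of $\zeta(\dist(s,Z)/a)$ is admissible.

Now fix an admissible $K$, a number $\delta>0$ and an integer $p\ge4$. On the arcs
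\[
I_j:=\Big[\frac{(j-1)\pi}N+2a,\ \frac{j\pi}N-2a\Big]+\pi\Z,\qquad1\le j\le N,
\]
the function $K$ has a positive lower bound.

\smallskip\noindent\emph{Levels.} Let $\Lambda$ be large in terms of $K,N,\delta$, and put $A_1:=3$. Given $A_j$, use \eqref{eq:osc} to choose a large index $m_j$, and then $B_j>A_j$, such that $e_{m_j}$ has mass at least $1-\delta$ on $[A_j,B_j]$. Put $B_j':=(1+\Lambda)B_j$ and $A_{j+1}:=B_j'+2$. Set $m_{N+1}:=m_1$.

By \eqref{eq:zeros}, the gaps $z_{m+1}-z_m$ eventually decrease strictly, with successive ratios tending to one. We may thus assume that
\begin{equation}\label{eq:nonres}
2z_m-z_{m+1}\ \text{ and }\ 2z_{m+1}-z_m\ \text{ are not eigenvalues of }\cA\qquad\text{for }m\ge\min_jm_j .
\end{equation}
Pair the identities $\cA(Ye_m)=z_mYe_m-2e_m'$ and $(-\partial_Y^2+Y)e_m'=z_me_m'-e_m$ with $e_{m'}$, where $m'\ne m$. This gives
\begin{equation}\label{eq:coupling}
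(z_m-z_{m'})^2\langle Ye_m,e_{m'}\rangle=-2e_m'(0)e_{m'}'(0)\ne0 .
\end{equation}

\smallskip\noindent\emph{Ripples.} Join $m_j$ to $m_{j+1}$ by monotone steps $m\to m'=m\pm1$. Assign to these steps, in order, disjoint subintervals of $j\pi/N+(a/4,a/2)$. On the interval of the step $m\to m'$, put
\[
W(s):=h\chi(s)\cos(\varpi s/h),\qquad\varpi:=|z_{m'}-z_m| .
\]
Here $\chi$ is real, smooth, compactly supported in the interval, and satisfies $\langle Ye_m,e_{m'}\rangle\int\chi=\pi$; this is possible by \eqref{eq:coupling}. Extend $W$ by zero and $\pi$-periodically. Only $h>0$ remains free. Define
\[
K_h:=(1-c_h)K+h^p\big(\zeta(\dist(s,Z)/h^3)+W\big),
\]
where $c_h=O(h^p)$ makes the mean equal to one. For small $h$, the function $K_h$ is admissible, with $h^3$ in place of $a$, and
\begin{equation}\label{eq:Ck}
\|K_h-K\|_{C^k}=O(h^{p-3k}).
\end{equation}

\smallskip\noindent\emph{Rescaled variables.} Put
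\[
\lambda:=2h^{-3-2p},\qquad b:=\big(2\lambda^2(K+h^p)\big)^{-1/3},\qquad\sigma(s):=2\lambda b^2=h\Big(\frac{h^p}{K+h^p}\Big)^{2/3}.
\]
Thus $\sigma=h$ on $\supp W$. For an unoriented direction at a point $(s,y)$ of the collar, let $q$ be the tangent of its angle with $\partial_s$. Set
\[
Y:=y/b,\qquad P:=\lambda(bq-b'y),\qquad\cE:=P^2+Y,
\]
with $\cE=\infty$ for the normal direction. Finally, define
\[
H_j:=\{s\in I_j,\ A_j\le Y\le B_j\},\qquad H:=\bigcup_jH_j,\qquad\Sigma_j:=\{(s,y,q):(s,y)\in H_j,\ \cE\le B_j'\}.
\]

\begin{prop}\label{prop:static}
For all sufficiently small $h$, the following holds in the domain $\Omega$ defined by any curvature $\kappa$ with $\|\kappa-K_h\|_{C^1}\le h^{p+2}$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item There are $\nu\ge1/\delta$ and $u\in C^\infty(\overline\Omega)$, vanishing on $\partial\Omega$, such that
\[
\|u\|_{L^2}=1,\qquad\|(\Delta+\nu^2)u\|_{L^2}\le\delta\nu,\qquad\|u\|^2_{L^2(\Omega\setminus H)}\le2\delta+2Na .
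\]
\item During a unit time interval, a ray spends time at most $\delta$ in $H$ with its state outside $\bigcup_j\Sigma_j$.
\item We have $y\le\delta$ on $H$ and $|q|\le\delta$ on each $\Sigma_j$. If a ray is in $\Sigma_j$ at time $t_0$, then
\[
A_j-1\le\cE\le B_j'+1\quad\text{and}\quad\tfrac12\le|\dot s|\le2\qquad\text{for }|t-t_0|\le1 .
\]
\end{enumerate}
\end{prop}

\begin{proof}
Limits are taken as $h\to0$, uniformly in $\kappa$. The definitions and \eqref{eq:adm} give
\begin{equation}\label{eq:b}
\sigma\le h,\qquad\lambda b\ge c\lambda^{1/3},\qquad\lambda\sigma^2\ge c\lambda^{1/3},\qquad|b^{(j)}|\le Ch^{-1/4}b\quad(1\le j\le3).
\end{equation}
In particular, $\lambda bb'$ and $\lambda bb''$ are $O(h^{3/4})$. Write $\kappa/(K+h^p)=1+W+r$. Since $KW=0$,
\[
\frac r\sigma=\frac{(\kappa-K_h)-c_hK+h^p\big(\zeta(\dist(s,Z)/h^3)-1\big)}{h^{1+2p/3}(K+h^p)^{1/3}} .
\]
The first two terms are $O(h)$ and $O(h^{p/3-1})$. The third is $O(h^{-1})$ and is supported on a set of measure $O(h^3)$. Hence
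\begin{equation}\label{eq:r}
\|r/\sigma\|_{L^2(0,2\pi)}\to0 .
\end{equation}

\smallskip\noindent\emph{Step 1. The mode changes level.} Let $\mathcal L:=i\partial_s-\sigma^{-1}(\cA+WY)$. Between ripples, $e^{-iz_m\int\dd s/\sigma}e_m$ solves $\mathcal L\Psi=0$. On the ripple $m\to m'$, put
\[
\Psi^0:=\cos\varphi\;e^{-iz_ms/h}e_m-i\sin\varphi\;e^{-iz_{m'}s/h}e_{m'},\qquad\varphi(s):=\tfrac12\langle Ye_m,e_{m'}\rangle\int_{-\infty}^s\chi .
\]
The angle $\varphi$ goes from $0$ to $\pi/2$. Expanding the cosine in $W$ gives $\mathcal L\Psi^0=\sum_ze^{-izs/h}f_z(s)$, where $z$ ranges over $z_m$, $z_{m'}$, $2z_m-z_{m'}$ and $2z_{m'}-z_m$. Each $f_z$ is independent of $h$, smooth in $s$, supported in $\supp\chi$, and Schwartz in $Y\ge0$.

The choice of $\varphi$ makes $f_{z_m}$ orthogonal to $e_m$ and $f_{z_{m'}}$ orthogonal to $e_{m'}$. With \eqref{eq:nonres}, we can therefore solve $(\cA-z)g_z=f_z$ for all four values of $z$. The solutions are Schwartz in $Y$ and vanish at $Y=0$. Then
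\[
\Psi:=\Psi^0+h\sum_ze^{-izs/h}g_z\qquad\text{satisfies}\qquad\|\mathcal L\Psi\|_{L^2_Y}=O(h).
\]
Glue these pieces with unimodular constants. The resulting function $\Psi$ is a unimodular multiple of $e_{m_j}$ on $I_j$. It satisfies $\Psi(s+2\pi)=e^{-2\pi i\vartheta}\Psi(s)$ for some $\vartheta\in[0,1)$.

\smallskip\noindent\emph{Step 2. The quasimode.} Put $\nu:=\lambda+\vartheta$ and $\psi:=\cU\Psi$. The function $e^{i\nu s}\psi$ is $2\pi$-periodic; cut it off in a fixed collar. In the metric $\dd y^2+(1-\kappa y)^2\dd s^2$,
\begin{align*}
e^{-i\nu s}(\Delta+\nu^2)(e^{i\nu s}\psi)={}&(2i\lambda\partial_s+\partial_y^2-2\lambda^2\kappa y)\psi\\
&+O\big((\lambda^2y^2+\lambda y)|\psi|+(1+\lambda y)|\psi_s|+|\psi_{ss}|+|\psi_y|\big).
\end{align*}
The first line is $o(\lambda)$ in $L^2$, by \eqref{eq:lens}, \eqref{eq:b}, \eqref{eq:r} and Step~1. In the second line, $y$, $\partial_y$ and $\partial_s$ cost $b$, $b^{-1}$ and $\sigma^{-1}$, respectively. Its norm is therefore at most
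\[
C\lambda\sup_s\big(\sigma+b+(\lambda b)^{-1}+(\lambda\sigma^2)^{-1}\big)=o(\lambda).
\]
The squared norm of the quasimode tends to $2\pi$, and its mass outside $H$ is at most $2\pi\delta+8Na+o(1)$. Normalizing proves (i).

\smallskip\noindent\emph{Step 3. Steep rays.} Over $H_j$ we have $b\sim\lambda^{-2/3}$, with constants depending only on $K$. If moreover $\cE>B_j'$, then $P^2>\Lambda B_j$. Since $\lambda bq=P+o(1)$, we get
\[
y\le CB_j\lambda^{-2/3},\qquad|\dot y|\ge c(\Lambda B_j)^{1/2}\lambda^{-1/3}.
\]
Lemma~\ref{lem:steep} bounds the time in (ii) by $C_KN/\Lambda$. This is at most $\delta$ for our choice of $\Lambda$.

\smallskip\noindent\emph{Step 4. Rays do not change level.} Along a line, with $s$ as parameter, $y'=(1-\kappa y)q$ and $q'=-\kappa(1+q^2)$. Hence
\[
Y'=\frac{2P}\sigma-\kappa Yq,\qquad P'=-\frac{1+W+r}\sigma-\lambda b\kappa q^2-\lambda bb''Y+\lambda bb'\kappa Yq .
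\]
While $\cE$ is bounded, we have $y=o(1)$, $q=O((\lambda b)^{-1})=o(1)$ and $|\dot s|=1+o(1)$. By \eqref{eq:b},
\begin{equation}\label{eq:static-model}
Y'=\frac{2P}\sigma+o(1),\qquad P'=-\frac{1+W+r}\sigma+o(1),\qquad\cE'=-2P\,\frac{W+r}\sigma+o(1).
\end{equation}
A reflection reverses $P$ and preserves $\cE$. While $\cE\ge1$, reflections are transversal and do not accumulate.

Let $\mathcal J\subset[1,\infty)$ be a fixed compact interval of positive length on which $\sin(\varpi\sqrt\cE)\ne0$ for each of the finitely many frequencies $\varpi$. For $\cE\in\mathcal J$, the function
\[
S_\varpi(Y,P):=\frac P{i\varpi}-\frac1{\varpi^2}+\frac{\sqrt\cE\;e^{i\varpi P}}{\varpi\sin(\varpi\sqrt\cE)}
\]
is smooth and satisfies
\[
(2P\partial_Y-\partial_P+i\varpi)S_\varpi=P,\qquad S_\varpi(0,P)=S_\varpi(0,-P).
\]
Define $\widetilde\cE:=\cE+2h\chi(s)\operatorname{Re}\big(e^{i\varpi s/h}S_\varpi\big)$ on each ripple, extended $\pi$-periodically, and $\widetilde\cE:=\cE$ elsewhere. This quantity is continuous at reflections, and \eqref{eq:static-model} gives $\widetilde\cE'=O(|r|/\sigma)+o(1)$. By \eqref{eq:r}, $\cE$ changes by $o(1)$ over any $s$-interval of length at most $2\pi$ on which it stays in $\mathcal J$. For small $h$, it therefore cannot cross $\mathcal J$ within such a length.

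Each of $(A_j-1,A_j)$ and $(B_j',B_j'+1)$ contains such an interval $\mathcal J$. Since $A_j\le\cE\le B_j'$ on $\Sigma_j$, this proves (iii).
\end{proof}

\subsection{The limiting domain}

\begin{proof}[Proof of Theorem~\ref{thm:static}]
Assume $\varepsilon<1$, fix $N\ge4\pi/\varepsilon$, and choose an admissible $K_0$. At stage $k\ge1$, apply the construction to $K_{k-1}$ with $p_k:=3k+1$ and some $\delta_k\le2^{-k-1}\varepsilon$. Denote its output by $K_k$, $\cE_k$, $H^{(k)}$ and $\Sigma_{k,j}$. The earlier functions $\cE_i(s,y,q)$ are continuous and vanish at $y=q=0$. We can therefore choose $\delta_k$ so that
\begin{equation}\label{eq:nested}
\cE_i<1\ \text{ on }\ \{y\le\delta_k,\ |q|\le\delta_k\},\qquad\text{for all }i<k .
\end{equation}
Then take $h_k\le2^{-k}$ so small that Proposition~\ref{prop:static} applies and, by \eqref{eq:Ck},
\[
\|K_k-K_{k-1}\|_{C^k}\le2^{-k}h_i^{p_i+2}\qquad\text{for all }1\le i<k .
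\]
The functions $K_k$ converge in $C^\infty$ to a curvature $\kappa$ with $\|\kappa-K_k\|_{C^1}\le h_k^{p_k+2}$ for every $k$. Let $\Omega$ be its domain, and put $H:=\bigcup_kH^{(k)}$ and $\omega:=\Omega\setminus H$. The union is locally finite in $\Omega$, so $\omega$ is open.

Suppose a ray visits $\Sigma_{k,j}$ and $\Sigma_{k',j'}$ within one unit of time, with $k\le k'$. By (iii), $\cE_k$ stays in $[A_j-1,B_j'+1]$, with the constants of stage $k$. Since $A_j\ge3$, \eqref{eq:nested} excludes $k'>k$. The separation $A_{i+1}=B_i'+2$ then forces $j'=j$. Thus at most one of these sets is visited. The time spent in it is at most $2\pi/N$, because $\frac12\le|\dot s|\le2$ and $I_j$ has length less than $\pi/N$ per period. With (ii), the time in $H$ is at most $2\pi/N+\sum_k\delta_k\le\varepsilon$.

Let $u_k,\nu_k$ be given by (i). The width $a$ at stage $k$ tends to zero, so $\|u_k\|_{L^2(\omega)}\to0$. Apply \eqref{eq:energy} to $\nu_k^{-1}e^{-i\nu_kt}u_k$. The resulting solutions have energy at least $1/2$, and their observation on $(0,T)\times\omega$ tends to zero for every $T$. This proves the case $d=2$.

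For $d\ge3$, write the planar domain as $\Omega_2=\{F<1\}$ with $F$ smooth and convex. Let $f$ be a smooth convex function that vanishes on $(-\infty,3]$ and tends to infinity. Put
\[
\Omega:=\{(x,z)\in\R^2\times\R^{d-2}:F(x)+f(|z|)<1\},\qquad\omega:=\Omega\setminus\big(H\times\{|z|\le\varepsilon\}\big).
\]
Multiplying $u_k$ by a fixed bump function supported in $|z|<\varepsilon$ adds $O(1)=o(\nu_k)$ to the residual. So observability fails as before. A ray that meets $\Omega\setminus\omega$ during a unit interval stays in the cylinder $|z|<3$. Its planar projection is a ray run at a constant speed $v\le1$, and $z$ moves linearly at speed $\sqrt{1-v^2}$. Its hidden time is at most $2\varepsilon$ if $v\ge1/2$, by the planar estimate, and at most $3\varepsilon$ otherwise. Replace $\varepsilon$ by $\varepsilon/3$.
\end{proof}

\section{Arbitrary manifolds and arbitrary times}\label{sec:general}

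\subsection{Two nearly parallel beams}

We use classical geometric optics with caustics \cite{Dui} and transversal reflections \cite[Chapter~IX]{Taylor}, in the following form. Let $\varphi$ be real with $|\nabla\varphi|=1$ near a small closed ball $B\subset\Omega$. Suppose that the rays issued from $(x,\nabla\varphi(x))$, $x\in B$, are regular on $[0,T]$, and let $F_t(x)$ be their positions. For $a\in C_c^\infty(\operatorname{int}B)$, there are solutions $u_\lambda$ of \eqref{eq:wave} with two properties as $\lambda\to+\infty$. First, $\partial_tu_\lambda\to0$ in $L^2$ outside any neighborhood of $\{(t,F_t(x)):x\in\supp a\}$. Second, uniformly on a compact time interval on which $F_t$ embeds $B$ in $\Omega$,
\begin{equation}\label{eq:optics}
\partial_tu_\lambda(t)=i^m\big(a\,|\det dF_t|^{-1/2}e^{i\lambda\varphi}\big)\circ F_t^{-1}+o(1)\quad\text{in }L^2(\Omega).
\end{equation}
The integer $m$ accounts for the preceding focal points and reflections. It does not depend on $a$ or $\lambda$, and it is unchanged by small perturbations of $\varphi$.

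\begin{prop}\label{prop:beams}
Let $\gamma$ be a regular ray on $[0,T]$ with interior endpoints, let $\cV$ be a neighborhood of its initial state, and let $0<\varepsilon<1$. There are a Borel set $H\subset Q_T$ and a solution $u$ with
\[
E[u]=1,\qquad\int_{Q_T\setminus H}|\partial_tu|^2\le C_T\varepsilon,\qquad\fm(H)\le\tfrac34T+C_T\varepsilon,
\]
where $C_T$ depends only on $T$. Every ray that spends more than $\varepsilon$ in $H$ starts in $\cV$.
\end{prop}

\begin{proof}
We may assume $\varepsilon<T$.

\smallskip\noindent\emph{Step 1. Profiles.} There are real trigonometric polynomials $f,g$ of mean zero, bounded by one and with mean squares at least $1/2$, such that
\begin{equation}\label{eq:profiles}
\|\widehat f\|_{\ell^{4/3}}\|\widehat g\|_{\ell^4}\le\varepsilon,\qquad
\iint_{\{f(\theta)g(\theta')\ge-1+\varepsilon\}}|f(\theta)-g(\theta')|^2\dd\theta\dd\theta'\le\varepsilon .
\end{equation}
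To see this, let $f_0:=\operatorname{sgn}\sin$. Let $g_0$ take independent random signs on $L$ equal parts of $[0,\pi)$, with $g_0(\cdot+\pi)=-g_0$. The expectation of $|\widehat g_0(j)|^4$ is at most $CL^2\min\{L^{-4},j^{-4}\}$. Hence $\|\widehat g_0\|_{\ell^4}^4\le C/L$ for some choice of signs. Take $L$ large, and let $f,g$ be Fej\'er means of $f_0,g_0$ of high order. The second inequality follows by dominated convergence.

\smallskip\noindent\emph{Step 2. Geometry.} Extend $\gamma$ slightly backwards to a point $p_0$. Let $p_\alpha$ be a smooth curve leaving $p_0$ orthogonally to $\gamma$, and put $\varphi_\alpha:=\dist(p_\alpha,\cdot)$. On a small ball $B$ about $\gamma(0)$, we have $\nabla\varphi_\alpha\ne\nabla\varphi_0$ for all small $\alpha\ne0$. Let $F_t^\alpha$ be the associated maps.

There are finitely many reflection and focal times along $\gamma$. Choose a finite union $\cT\subset[0,T]$ of compact intervals that avoids them, with $|\cT|\ge T-\varepsilon$. After shrinking $B$, the maps $F_t^\alpha$ embed $B$ in $\Omega$ for $t\in\cT$ and small $\alpha$. Multiplying all solutions by $i$ if necessary, we may assume that the factor $i^m$ in \eqref{eq:optics} is real on a union $\cT'$ of components of $\cT$ with $|\cT'|\ge|\cT|/2$.

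Shrink $\cV$ so that the rays starting in it are regular and, for $t\in\cT$ and small $\alpha$, lie in $F_t^\alpha(B)$. Let $U$ be the tube $\{\dist(x,\gamma(t))\le r\}$. For small $r$, its slices at times $t\in\cT$ also lie in $F_t^\alpha(B)$, and every ray spending more than $\varepsilon$ in $U$ starts in $\cV$. Indeed, such a ray is $r$-close to $\gamma$ at two times on one short interior piece of $\gamma$, separated by a constant independent of $r$. A short geodesic depends continuously on its endpoints, and the billiard flow is continuous near a regular ray.

\smallskip\noindent\emph{Step 3. The wave.} Take a real $a$ with $\|a\|_{L^2}=1$, supported so near $\gamma(0)$ that the sets $F_t^\alpha(\supp a)$ stay strictly inside $U$ for small $\alpha$. For $t\in\cT'$, put
\[
\theta_\alpha:=\varphi_\alpha\circ(F_t^\alpha)^{-1},\qquad a_\alpha:=\big(a|\det dF_t^\alpha|^{-1/2}\big)\circ(F_t^\alpha)^{-1}.
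\]
Fix a small $\alpha\ne0$ with $\|a_\alpha-a_0\|^2_{L^2(\cT'\times\Omega)}\le\varepsilon$. We have $\partial_t\theta_0=\partial_t\theta_\alpha=-1$. The gradients $\nabla\theta_0$ and $\nabla\theta_\alpha$ are close unit vectors, and they are distinct because the billiard flow is injective. Hence they are linearly independent.

Sum \eqref{eq:optics} over the positive harmonics of $f$ and $g$, and take real parts. We obtain a solution concentrated in $U$ with
\[
\partial_tu=\pm\big(a_0f(\lambda\theta_0)-a_\alpha g(\lambda\theta_\alpha)\big)+o(1),\qquad t\in\cT' .
\]
Define
\[
H:=\{(t,x)\in U\cap Q_T:t\notin\cT'\ \text{ or }\ f(\lambda\theta_0)g(\lambda\theta_\alpha)\le-1+\varepsilon\}.
\]
At each time in $\cT'$, the pair $(\lambda\theta_0,\lambda\theta_\alpha)$ equidistributes modulo $2\pi$ as $\lambda\to\infty$. Thus $E[u]\ge1/4$ for large $\lambda$, and \eqref{eq:profiles} bounds the observation outside $H$ by $C_T\varepsilon$. Normalize $u$.

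\smallskip\noindent\emph{Step 4. The rays.} It suffices to consider a ray $\widetilde\gamma$ starting in $\cV$. Along it, $\dot\theta_\alpha=-\frac12|\dot{\widetilde\gamma}-\nabla\theta_\alpha|^2$, and similarly for $\theta_0$. So the vector $(\dot\theta_0,\dot\theta_\alpha)$ is Lipschitz and bounded away from zero on $\cT'$, uniformly in the ray.

Divide $\cT'$ into short intervals. On each one, $|j\dot\theta_0+j'\dot\theta_\alpha|\ge c$ for all frequencies $(j,j')$ of $f\otimes g$ outside one line through the origin. Integration by parts shows that these frequencies contribute $O(\lambda^{-1})$ to the integral below. Since $jj'\ne0$, H\"older's inequality and \eqref{eq:profiles} bound the sum over the exceptional line by $\varepsilon$. Hence
\[
\Big|\int_{\cT'}f(\lambda\theta_0)g(\lambda\theta_\alpha)\dd t\Big|\le\varepsilon T+O(\lambda^{-1}).
\]
On $\cT'$ we have $\mathbf 1_H\le(1-fg)/(2-\varepsilon)$. For large $\lambda$, the time in $H$ is therefore at most $T-|\cT'|/2+C_T\varepsilon$. Since $|\cT'|\ge(T-\varepsilon)/2$, the proposition follows.
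\end{proof}

\subsection{Combining the beams}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Choose regular rays $\gamma_k$ with interior endpoints, whose initial states have pairwise disjoint neighborhoods $\cV_k$. Apply Proposition~\ref{prop:beams} with $2^{-k}\varepsilon$ in place of $\varepsilon$, and put $G:=Q_T\setminus\bigcup_kH_k$. A ray can spend more than $2^{-k}\varepsilon$ in $H_k$ for at most one $k$. Its total hidden time is thus at most $\frac34T+(C_T+1)\varepsilon$, so $(\mathrm{GCC}_\eta)$ holds for small $\varepsilon$. The solutions $u_k$ violate \eqref{eq:obs} on $G$.
\end{proof}

\end{document}
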